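# Counting induced subgraphs from codegrees up to the planted clique barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose all degrees and codegrees of an $n$-vertex graph are within $O(n^\delta)$ of $pn$ and $p^2n$, and let $\gamma=\max\{1/p,1/(1-p)\}$. Basak, Bhamidi, Chakraborty and Nobel showed that induced subgraphs on up to $(\min\{1-\delta,\frac12\}-o(1))\log_\gamma n$ vertices occur asymptotically as often as in $G(n,p)$. We replace $1-\delta$ by $2(1-\delta)$. The new constant is optimal for every $p$ when $\delta\ge 3/4$, and for every $\delta$ when $\gamma$ is a prime power. We also show that the lower bound on the count holds up to $(\frac12-o(1))\log_\gamma n$ vertices for every $\delta<1$.

## 1. Introduction

Fix $p,\delta\in(0,1)$ and $C>0$, and put $\gamma=\max\{1/p,1/(1-p)\}$. We consider graphs $G=(V,E)$ on $n\to\infty$ vertices satisfying
$$|\deg(x)-pn|\le Cn^\delta,\qquad |\operatorname{codeg}(x,x')-p^2n|\le Cn^\delta\qquad\text{for all }x\ne x'.\tag{A}$$
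For a graph $H$ on $[s]$, let
$$R(H,G)=\frac{\#\{\text{induced embeddings of }H\text{ in }G\}}{(n)_s\,p^{e(H)}(1-p)^{\binom s2-e(H)}}.$$
This is the number of induced copies of $H$, divided by its expectation in $G(n,p)$. We say that *counting holds up to* $s_0(n)$ if $R(H,G)\to1$ uniformly over all $H$ with at most $s_0(n)$ vertices.

### Previous results

Chung, Graham and Wilson [2] treat fixed $H$. Under (A), Thomason's theorem on jumbled graphs [6] gives counting up to $(\frac{1-\delta}2-o(1))\log_\gamma n$. The best range known to me is the main theorem of Basak, Bhamidi, Chakraborty and Nobel [1], which gives counting up to
$$\min\{1-\delta,\tfrac12\}\log_\gamma n-O(\log\log n).$$
They show that the constant is optimal for $p=1/2$ and $\delta\le1/2$. They also ask what (A) implies about the mere existence of large subgraphs.

A second theorem in [1] has the constant $\min\{1-\delta,\frac23\}$, under additional hypotheses on triples and quadruples of vertices. Those hypotheses force $\delta\ge1/2$ (see the remark in Section 6), so that theorem gives no larger range.

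Sah [5, Theorem 3.7], building on Conlon [3], obtains a finer expansion of subgraph densities from a one-sided codegree error $\varepsilon n$. His theorem requires $s\le \log(1/\varepsilon)/(12\log(8/p))$ and $n\ge\varepsilon^{-2s}$. Using planted cliques, he shows that the order of magnitude $\log(1/\varepsilon)$ is best possible.

### New results

Put
$$f(x,y)=1_{xy\in E}-p,\qquad \Gamma(x,x')=\frac1n\sum_y f(x,y)f(x',y).$$
The proofs use only the condition
$$|\Gamma(x,x')|\le\varepsilon\qquad\text{for all }x\neq x'.\tag{O}$$
Condition (A) implies (O) with $\varepsilon=3Cn^{\delta-1}$.

**Theorem 1.** *Let $G$ satisfy (O) with $\varepsilon\ge n^{-1/4}$. Let $H$ have $s\ge1$ vertices, and put $\eta=(\gamma^s\varepsilon^2)^{1/20}$. If $\gamma s^2\eta\le1/100$, then*
$$|R(H,G)-1|\le5\gamma s^2\eta .$$
*In particular, under (A), counting holds up to*
$$\min\{2(1-\delta),\tfrac12\}\log_\gamma n-41\log_\gamma\log n.$$

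The second statement follows from the first with $\varepsilon=\max\{3Cn^{\delta-1},n^{-1/4}\}$. It improves the leading constant of [1] for every $\delta>1/2$, and doubles it for $\delta\ge3/4$.

For lower bounds, and hence for the existence question in [1], the range does not depend on $\delta$.

**Theorem 2.** *Fix $\alpha\in(0,1/2)$ and assume (A) with any fixed $\delta<1$. Then $R(H,G)\ge1-o(1)$ uniformly over all $H$ with at most $(\frac12-\alpha)\log_\gamma n$ vertices. In particular, for large $n$, $G$ contains every such $H$ as an induced subgraph.*

For $\delta\le1/2$, a short standard argument removes the $\log\log n$ term.

**Proposition 3.** *Under (A) with $\delta\le1/2$, counting holds up to $\frac12\log_\gamma n-\omega(n)$ for any $\omega(n)\to\infty$.*

The following examples give the matching obstructions.

**Proposition 4.** *For a suitable $C$, there are sequences of graphs satisfying (A) with $\liminf R(K_s,G)>1$ in each of these cases:*

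1. *$\delta>1/2$, $p$ is arbitrary, and $s=2(1-\delta)\log_\gamma n+O(1)$;*
2. *$\delta$ is arbitrary, $\gamma$ is a prime power, and $s=\frac12\log_\gamma n+O(1)$.*

*When $p>1/2$, replace $K_s$ by its complement.*

Thus the range in Theorem 1 is optimal up to $O(\log\log n)$ whenever $\delta\ge3/4$ or $\gamma$ is a prime power. This includes $p=1/2$ with every $\delta$. I do not claim optimality in the remaining cases, or in Theorem 2.

### Method

As in [6] and [1], we embed vertices one at a time and set aside those that split a candidate set unevenly. The variance bound in [1] stops controlling these vertices once candidate sets have size about $\varepsilon n$.

The new step is Lemma 8. If a candidate set contains a large biased subset, then it has unusually large mass under a measure built from fourfold correlations of $f$. A high moment of this mass is a weighted count of a smaller graph, which we bound by induction. The use of even moments of $\Gamma$ follows [3, 5]. The double counting through common neighbourhoods is in the spirit of dependent random choice.

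## 2. Preliminaries

In Sections 2–5, $G$ satisfies (O) with $\varepsilon\ge n^{-1/4}$, $H$ is a graph on $[s]$, and $\eta>0$ satisfies
$$\gamma s^2\eta\le1/100.\tag{1}$$
For $h:V\to\mathbb R$, write $\langle h\rangle=\frac1n\sum_yh(y)$ and $(fh)(x)=\langle f(x,\cdot)h\rangle$. The symbol $\mathbb E$ averages over independent uniform vertices. If $\mu\ge0$ and $\langle\mu\rangle=1$, then $\mathbb E_\mu$ averages over independent vertices with law $\mu(\cdot)/n$.

For $i\ne j$, let $W_{ij}=1+c_{ij}f$, where $c_{ij}=1/p$ if $ij\in E(H)$ and $c_{ij}=-1/(1-p)$ otherwise. This is the normalised indicator of the adjacency prescribed by $H$. We have $0\le W_{ij}\le\gamma$ and
$$\big|\langle h\,W_{ij}(x,\cdot)\rangle-\langle h\rangle\big|\le\gamma|(fh)(x)|.\tag{2}$$

For $K\ge1$, a *$K$-weight* is a function $g:V\to[0,K]$ with $\langle g\rangle\le1$. Given weights $g_i$, a set $S\subseteq[s]$, a tuple $x_S\in V^S$ and an index $v\notin S$, define
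$$W_S=\prod_{\{i,j\}\subseteq S}W_{ij}(x_i,x_j),\qquad g_S=\prod_{i\in S}g_i(x_i),$$
$$Z_S=\mathbb E[W_Sg_S],\qquad w_v^S(y)=\prod_{i\in S}W_{vi}(y,x_i).$$
Empty products equal $1$. Then
$$R(H,G)=\frac{n^s}{(n)_s}\,\mathbb E\big[W_{[s]}1_{\{x_1,\dots,x_s\text{ distinct}\}}\big].\tag{3}$$

### Exceptional vertices

**Lemma 5.** *If $0\le h\le K$, $\langle h\rangle\le2$ and $4K\varepsilon\le\eta^2$, then $B=\{z:|fh(z)|>\eta\}$ has at most $4K/\eta^2$ elements.*

*Proof.* Let $F=\sum_{z\in B}\operatorname{sgn}(fh(z))f(z,\cdot)$. By Cauchy–Schwarz and (O),
$$\eta^2|B|^2\le\langle hF\rangle^2\le2K(|B|+\varepsilon|B|^2)\le2K|B|+\tfrac12\eta^2|B|^2.\qquad\square$$

Fix $S$, an index $v\notin S$, and $K$-weights $g_i$ for $i\in S$. For a sequence $z=(z_1,z_2,\dots)$ of vertices, put
$$g_{i,z}=g_i\prod_aW_{vi}(z_a,\cdot).$$
Call $z$ *admissible* if $|(fg_{i,(z_1,\dots,z_{a-1})})(z_a)|\le\eta$ for all $a$ and all $i\in S$. Admissibility does not depend on $x_S$. We will use the identity
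$$g_S\prod_aw_v^S(z_a)=\prod_{i\in S}g_{i,z}(x_i).\tag{4}$$

**Lemma 6.** *Suppose $ts\gamma\eta\le1/2$ and $4K\gamma^t\varepsilon\le\eta^2$. Let $z$ be admissible of length at most $t$.*

1. *Each $g_{i,z}/(1+t\gamma\eta)$ is a $K\gamma^t$-weight, and $(1+t\gamma\eta)^s\le2$.*
2. *All but at most $4sK\gamma^t/\eta^2$ vertices can be appended to $z$ so that it stays admissible.*

*Proof.* Part 1 follows by iterating (2). For part 2, apply Lemma 5 to each $g_{i,z}$. $\square$

### Biased sets

Fix a weight $g$ and a number $\Lambda\ge1$. Call $X\subseteq V$ *biased* if there is a function $h$ with
$$|h|\le\Lambda g,\qquad\langle|h|\rangle\le2,\qquad fh\ge\eta\ \text{ on }X.$$
The empty set is biased. For $w\ge0$ and even $k\ge2$, define
$$\kappa(w)=\max_{X\text{ biased}}\langle gw1_X\rangle,\qquad T_k(z_1,\dots,z_k)=\Big\langle g\prod_{a=1}^kf(z_a,\cdot)\Big\rangle.$$
Note that $|T_k|\le1$.

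**Lemma 7.** *If $\mu\ge0$ has mean $1$ and is supported on a biased set, then $\mathbb E_\mu T_k\ge\eta^k/(2^{k-1}\Lambda)$.*

*Proof.* With $h$ as in the definition, $\eta\le\langle\mu\, fh\rangle=\langle h\,f\mu\rangle$. Hölder's inequality gives
$$\eta^k\le\langle|h|\rangle^{k-1}\langle|h|(f\mu)^k\rangle\le2^{k-1}\Lambda\langle g(f\mu)^k\rangle=2^{k-1}\Lambda\,\mathbb E_\mu T_k.\qquad\square$$

### Scanning a tuple

Fix weights $g_1,\dots,g_s$. For $S\subseteq[s]$ and $i\in[s]$, write $S_{<i}=S\cap[i-1]$ and
$$B_i^S=\big\{y:\ |f(g_uw_u^{S_{<i}})(y)|>\eta\ \text{ for some }u\in[s]\setminus(S_{<i}\cup\{i\})\big\}.$$
This set depends only on $x_{S_{<i}}$. Call $x_S$ *good* if $x_i\notin B_i^S$ for every $i\in S$. Initial segments of good tuples are good. By (2), a good tuple satisfies
$$|\langle g_uw_u^S\rangle-\langle g_u\rangle|\le s\gamma\eta\qquad(u\notin S).\tag{5}$$

Put $\nu_S=1_{\{x_S\text{ good}\}}W_Sg_S$. Let $S'$ be an initial segment of $S$, and let $\Phi\ge0$ depend only on $x_{S'}$. Integrating the variables of $S\setminus S'$ in decreasing order and using (5), we get
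$$\mathbb E[\nu_S\Phi]\le(1+s\gamma\eta)^s\,\mathbb E[W_{S'}g_{S'}\Phi]\le2\,\mathbb E[W_{S'}g_{S'}\Phi].\tag{6}$$
For $v\notin S$ and $Q\subseteq[s]\setminus S$, define
$$\beta_v^S=\langle g_vw_v^S1_{B_v^S}\rangle,\qquad Y(S,Q)=\gamma^{|Q|^2/2}\,\mathbb E\Big[\nu_S\prod_{v\in Q}\beta_v^S\Big].$$

To *scan* a tuple $x_{[t]}$, start with $S=\emptyset$ and consider $i=1,\dots,t$ in turn. Add $i$ to $S$ if $x_i\notin B_i^S$, and otherwise *reject* $i$.

Suppose the scan ends with the set $S$ and rejects $Q=[t]\setminus S$. Then $x_S$ is good, and $x_v\in B_v^S$ for all $v\in Q$. Bounding $W_Q$ by $\gamma^{|Q|^2/2}$ and integrating over $x_Q$ shows that
$$\text{the tuples with rejected set }Q\text{ contribute at most }Y([t]\setminus Q,Q)\text{ to }Z_{[t]}.\tag{7}$$

## 3. The moment lemma

**Lemma 8.** *Let $S\subseteq[s]$ and $v\in[s]\setminus S$. Let $g$ and $g_i$ $(i\in S)$ be $K$-weights, let $\Lambda\ge\gamma^{|S|}$, and let $l\ge1$ be an integer. Put*
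$$t=2l+2,\qquad\sigma=\Lambda K^2\varepsilon^2,\qquad\theta=56\sigma/\eta^4.$$
*Assume:*

- *(a) $\theta\le1$, $\ ts\gamma\eta\le1/2$, $\ 4K\gamma^t\varepsilon\le\eta^2$, and $512s\gamma^t\Lambda\varepsilon^2\le\eta^6$;*
- *(b) $Z_S\le2$ for every choice of $K\gamma^t$-weights.*

*Then, with $\kappa$ defined from $g$ and $\Lambda$,*
$$\mathbb E\big[W_Sg_S\,\kappa(w_v^S)^{t}\big]\le6\theta^{2l}.$$

*Proof.* Write $T=T_4$. For $y=(y_1,y_2)$, let
$$N(y)=\mathbb E_{z,z'}\,g(z)g(z')\,T(y,z,z')^2 .$$
For $z\in V^t$, write $y=(z_1,z_2)$ and set
$$\Psi(z)=1_{\{z\text{ admissible}\}}\prod_{a=1}^l\frac{T(y,z_{2a+1},z_{2a+2})^2}{N(y)},$$
with $\Psi=0$ if $N(y)=0$. This function does not depend on $x_S$. By the definition of $N$,
$$\mathbb E_z\Big[\Psi(z)\prod_{a=1}^t g(z_a)\Big]\le1.\tag{8}$$

Fix $x_S$ with $\kappa:=\kappa(w_v^S)\ge\sigma$. Choose a biased set $X$ attaining $\kappa$, and let $\mu=gw_v^S1_X/\kappa$. Then $\langle\mu\rangle=1$. Since $1/n\le\varepsilon^4$,
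$$\frac{\|\mu\|_\infty}{n}\le\frac{K\Lambda\varepsilon^4}{\sigma}=\frac{\varepsilon^2}K.\tag{9}$$
Steps 1 and 2 show that $\mathbb E_\mu\Psi\ge\theta^{-2l}$.

**Step 1: $N$ is small on average under $\mu$.** Let $\Gamma_\mu(x,x')=\langle\mu f(x,\cdot)f(x',\cdot)\rangle$, so that $|\Gamma_\mu|\le1$. Expanding the square and separating the diagonal gives
$$\mathbb E_{x,x'}\Gamma_\mu(x,x')^2=\mathbb E_\mu\Gamma(y_1,y_2)^2\le\varepsilon^2+\|\mu\|_\infty/n\le2\varepsilon^2 .$$
In the definition of $N$, bound $g(z)g(z')$ by $K^2$ and then expand $T^2$. This gives
$$\begin{aligned}\mathbb E_\mu N&\le K^2\,\mathbb E_{x,x'}\big[g(x)g(x')\Gamma(x,x')^2\Gamma_\mu(x,x')^2\big]\\&\le K^4\Big(\frac1n+\varepsilon^2\cdot2\varepsilon^2\Big)\le3K^4\varepsilon^4.\end{aligned}\tag{10}$$

**Step 2: $\Psi$ is large on average under $\mu$.** Put $\tau=\eta^4/(8\Lambda)$. Let $m(y)$ be the $\mu$-average of $T(y,z,z')$ over $z,z'$. Lemma 7 gives $\mathbb E_\mu m\ge\tau$.

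By Lemma 6, (9) and (a), appending a $\mu$-random vertex to an admissible sequence of length less than $t$ destroys admissibility with probability at most
$$\zeta:=4s\gamma^t\varepsilon^2/\eta^2\le\tau/16.$$
Let $\mathcal Y$ be the set of admissible pairs $y$ with $m(y)\ge\tau/4$. Since $|m|\le1$,
$$\mathbb E_\mu[m1_{\mathcal Y}]\ge\tau-\tau/4-2\zeta\ge\tau/2.\tag{11}$$
Also $N>0$ on $\mathcal Y$, because $\mu$ vanishes wherever $g$ does.

Take an admissible sequence of length at most $t-2$ that begins with $y\in\mathcal Y$, and append two $\mu$-random vertices $z,z'$. Let $I$ indicate that the result is admissible. Then
$$\mathbb E_\mu[I\,T(y,z,z')]\ge m(y)-2\zeta\ge m(y)/2,$$
so $\mathbb E_\mu[I\,T(y,z,z')^2]\ge m(y)^2/4$.

Apply this to the $l$ factors of $\Psi$, starting with the last. Then use Jensen's inequality, Cauchy–Schwarz, (10) and (11):
$$\begin{aligned}\mathbb E_\mu\Psi&\ge\mathbb E_\mu\Big[1_{\mathcal Y}\Big(\frac{m^2}{4N}\Big)^l\Big]\ge\Big(\frac{(\mathbb E_\mu[m1_{\mathcal Y}])^2}{4\,\mathbb E_\mu N}\Big)^l\\&\ge\Big(\frac{\tau^2}{48K^4\varepsilon^4}\Big)^l=\Big(\frac{\eta^8}{3072\,\sigma^2}\Big)^l\ge\theta^{-2l}.\end{aligned}$$

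**Step 3: averaging over $x_S$.** Since $\kappa\mu\le gw_v^S$, every $x_S$ with $\kappa\ge\sigma$ satisfies
$$\kappa^t\le\theta^{2l}\,\mathbb E_z\Big[\Psi(z)\prod_{a=1}^tg(z_a)w_v^S(z_a)\Big].$$
Multiply by $W_Sg_S$ and average over $x_S$. For each admissible $z$, identity (4), Lemma 6 and (b) give
$$\mathbb E_{x_S}\Big[W_Sg_S\prod_aw_v^S(z_a)\Big]=\mathbb E_{x_S}\Big[W_S\prod_{i\in S}g_{i,z}(x_i)\Big]\le4.$$
By (8), the tuples with $\kappa\ge\sigma$ therefore contribute at most $4\theta^{2l}$. By (b), the other tuples contribute at most $2\sigma^t\le2\theta^{2l}$. $\square$

## 4. Proof of Theorem 1

**Proposition 9.** *Suppose (1) holds and $\gamma^sK^2\varepsilon^2\le\eta^{20}$. For all $K$-weights $g_1,\dots,g_s$ and all disjoint $S,Q\subseteq[s]$ with $Q\neq\emptyset$,*
$$Y(S,Q)\le12\Big(\frac{\eta}{100s}\Big)^{|Q|}.\tag{12}$$
*Moreover, $Z_{[s]}\le1+3\gamma s^2\eta\le2$.*

*Proof.* Keep $G,\varepsilon,\eta$ fixed and use induction on $s$, for all $H$ and $K$ simultaneously. We have $Z_\emptyset=1$ for every $K$.

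Let $s\ge1$ and $q=|Q|$. Set
$$g=\frac1s\sum_{u=1}^sg_u,\qquad\Lambda=s\gamma^{s-q},\qquad l=\lceil q/4\rceil,\qquad t=2l+2.$$
Then $2t\le q+7$ and $t\le q+3\le4s$. Obtain $S'$ from $S$ by deleting its seven largest elements, or all its elements if $|S|<7$. We check the hypotheses of Lemma 8 for $S'$ and any $v\in Q$.

Hypothesis (a) follows from (1) and the bounds
$$\theta\le56s\gamma^{-q}\eta^{16},\qquad(K\gamma^t\varepsilon)^2\le\gamma^7\eta^{20},\qquad s\gamma^t\Lambda\varepsilon^2\le s^2\gamma^3\eta^{20}.$$
Hypothesis (b) is trivial if $S'=\emptyset$. Otherwise $|S'|\le s-q-7$, so
$$\gamma^{|S'|}(K\gamma^t)^2\varepsilon^2\le\gamma^sK^2\varepsilon^2\le\eta^{20}.$$
Thus (b) is the induction hypothesis for $H[S']$.

Write $\kappa_v=\kappa(w_v^{S'})$ and $r=\min\{q,t\}$. We have $2lr/t\ge q/2$: if $r=q$ this follows from $2l/t\ge1/2$, and if $r=t$ it follows from $2l\ge q/2$. Lemma 8, Hölder's inequality and $Z_{S'}\le2$ now give
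$$\mathbb E[W_{S'}g_{S'}\kappa_v^r]\le6\theta^{2lr/t}\le6\theta^{q/2}.\tag{13}$$

Suppose $x_S$ is good. By (5), each function $h=\pm g_uw_u^{S_{<v}}$ arising in the definition of $B_v^S$ satisfies $\langle|h|\rangle\le2$. It also satisfies $|h|\le s\gamma^{|S|}g\le\Lambda g$. Hence $B_v^S$ is a union of at most $2s$ biased sets. Since $g_vw_v^S\le s\gamma^7gw_v^{S'}$, we obtain
$$\beta_v^S\le A\kappa_v,\qquad\text{where }A=2s^2\gamma^7.$$
Also $\beta_v^S\le2\le A$ by (5), so $(\beta_v^S)^q\le A^q\kappa_v^r$.

Use $\prod_{v\in Q}\beta_v^S\le\frac1q\sum_{v\in Q}(\beta_v^S)^q$, and then (6) and (13):
$$Y(S,Q)\le12\,\gamma^{q^2/2}A^q\theta^{q/2}\le12\big(15s^{5/2}\gamma^7\eta^8\big)^q .$$
Here the factor $\gamma^{-q}$ in the bound on $\theta$ cancels $\gamma^{q^2/2}$ exactly. Together with (1), this proves (12).

Finally, (7), (6) and (12) give
$$Z_{[s]}\le(1+s\gamma\eta)^s+12\sum_{q\ge1}(\eta/100)^q\le1+3\gamma s^2\eta.\qquad\square$$

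*Proof of Theorem 1.* Take $K=1$ and all $g_i=1$. Proposition 9 gives $\mathbb EW_{[s]}\le1+3\gamma s^2\eta$.

For the lower bound, let $P_j=\mathbb E\nu_{[j]}$, so that $P_0=1$. Integrating over $x_j$ and using (5) gives
$$P_j\ge(1-s\gamma\eta)P_{j-1}-Y([j-1],\{j\}).$$
By (12), $\mathbb EW_{[s]}\ge P_s\ge1-\gamma s^2\eta-\eta$.

The tuples with $x_i=x_j$ contribute at most $\gamma^sn^{-1}\,\mathbb EW_{[s]\setminus\{j\}}\le2\gamma^s/n$. So all tuples with a repeated entry contribute at most $s^2\gamma^s/n\le\eta$. Also $1\le n^s/(n)_s\le1+2\eta$. The theorem follows from (3). $\square$

## 5. Proof of Theorem 2

Let $s\le(\frac12-\alpha)\log_\gamma n$. Take
$$\varepsilon=\max\{3Cn^{\delta-1},n^{-1/4}\},\qquad\eta=(\log n)^{-3}.$$
Fix an even integer $k>\max\{4,1/(1-\delta)\}$, and define the constants
$$c=\alpha/k,\qquad q_0=\lceil(k+1)/c\rceil.$$
Define biased sets, $\kappa$ and $T=T_k$ using $g=1$ and $\Lambda=\gamma^{s+k}$. All estimates below are for large $n$ and are uniform in $H$. Condition (1) holds, and
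$$\mathbb ET^2=\mathbb E\,\Gamma(x,x')^k\le1/n+\varepsilon^k\le2/n.\tag{14}$$

The full count may now be much too large, so we count a restricted family of tuples. Call $x_{[j]}$ *clean* if both conditions below hold.

- (i) Its entries are distinct, and it is good for the constant weights $g_i=1$.
- (ii) We have $\kappa(w_v^S)\le n^{-c}$ whenever $1\le t\le j$, $S\subseteq[t]$, $|[t]\setminus S|\le q_0$ and $v\in[s]\setminus S$.

The empty tuple is clean, and initial segments of clean tuples are clean. Put $\pi_j=1_{\{x_{[j]}\text{ clean}\}}W_{[j]}$.

**Claim A.** *For all $j\le s$ and all $\gamma^k$-weights $g_1,\dots,g_s$, we have $\mathbb E[\pi_jg_{[j]}]\le3$.*

*Proof.* Scan $x_{[j]}$ using these weights, stopping at the $q_0$-th rejection if there is one. Let $Q$ be the rejected set, $q=|Q|$, and $t$ the stopping time. Thus $t=j$ if $q<q_0$, and $t=\max Q$ if $q=q_0$. We bound the contribution of a fixed $Q$. Put $S=[t]\setminus Q$.

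First integrate $x_j,\dots,x_{t+1}$, in this order. If $x_{[i-1]}$ is clean, then (i) and (5) give $\langle g_iw_i^{[i-1]}\rangle\le2\gamma^k$. These integrations therefore cost a factor of at most $(2\gamma^k)^s\le n^k$. They occur only if $q=q_0$.

What remains is an average over clean $x_{[t]}$ for which $x_S$ is good for the weights $g_i$, and $x_v\in B_v^S$ for all $v\in Q$. Each $B_v^S$ is a union of at most $2s$ biased sets. Hence (ii) gives
$$\beta_v^S\le2s\gamma^kn^{-c}\qquad(v\in Q),$$
which is a condition on $x_S$ alone. Integrate $x_Q$ as in (7), and then $x_S$ using (6). The remaining average is at most $2\gamma^{q^2/2}(2s\gamma^kn^{-c})^q$.

Summing over $Q$ gives
$$\mathbb E[\pi_jg_{[j]}]\le2+n^{-c+o(1)}+n^{k-cq_0+o(1)}\le3.\qquad\square$$

**Claim B.** *For $S\subseteq[j]$ and $v\in[s]\setminus S$,*
$$\mathbb E\big[\pi_j1_{\{\kappa(w_v^S)>n^{-c}/\gamma\}}\big]\le n^{-\alpha+o(1)}.$$

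*Proof.* Use admissibility with respect to $S$, $v$ and the constant weights. Fix $x_S$ with $\kappa=\kappa(w_v^S)>n^{-c}/\gamma$. Let $\mu=w_v^S1_X/\kappa$, where the biased set $X$ attains $\kappa$. Lemma 7 gives
$$\mathbb E_\mu T\ge n^{-1/2+\alpha-o(1)}.$$
Since $\|\mu\|_\infty\le\gamma^{s+1}n^c\le\gamma n^{1/2}$, Lemma 6 shows that a $\mu$-random $k$-tuple is inadmissible with probability at most $n^{-1/2+o(1)}$. Discarding these tuples and applying Cauchy–Schwarz, we get
$$\mathbb E_\mu[1_{\rm adm}T^2]\ge n^{-1+2\alpha-o(1)}.$$
Now $w_v^S\ge\kappa\mu$ and $ck=\alpha$, so
$$\mathbb E_z\Big[1_{\rm adm}(z)\,T(z)^2\prod_{a=1}^kw_v^S(z_a)\Big]\ge n^{-1+\alpha-o(1)}.\tag{15}$$

On the other hand, for admissible $z$, identity (4), Lemma 6 and Claim A give
$$\mathbb E_{x_{[j]}}\Big[\pi_j\prod_aw_v^S(z_a)\Big]\le6.$$
Here the indices outside $S$ receive the weight $1$. By (14), the integral of the left side of (15) against $\pi_j$ is at most $12/n$. Markov's inequality proves the claim. $\square$

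We now extend clean tuples by one vertex. From the clean tuples $x_{[j-1]}$, discard those for which $\kappa(w_v^S)>n^{-c}/\gamma$ for some $S\subseteq[j-1]$ missing at most $q_0$ elements and some $v\notin S$. There are at most $s(s+1)^{q_0}=n^{o(1)}$ such pairs $(S,v)$. By Claim B, the discarded tuples have $\pi_{j-1}$-mass at most $n^{-\alpha+o(1)}$.

For any remaining tuple, every choice of $x_j$ satisfies (ii), because $w_v^S\le\gamma w_v^{S\setminus\{j\}}$. By (5), $\langle w_j^{[j-1]}\rangle\ge1-s\gamma\eta$. The choices of $x_j$ that violate (i) lie in at most $2s$ biased sets or repeat an earlier entry. They contribute at most $2sn^{-c}+s\gamma^s/n$ to this mean. Therefore
$$\mathbb E\pi_j\ge\big(1-s\gamma\eta-n^{-c+o(1)}\big)\,\mathbb E\pi_{j-1}-n^{-\alpha+o(1)}.$$
Since $s^2\eta\to0$, iteration gives $\mathbb E\pi_s\ge1-o(1)$. By (3), $R(H,G)\ge\mathbb E\pi_s$. $\square$

## 6. Small codegree error, and sharpness

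*Proof of Proposition 3.* We use Alon's edge-deletion argument [4, Theorem 4.10]. Take $\varepsilon=3Cn^{\delta-1}$. For a set $P$ of pairs from $[s]$, let $D(P)=\mathbb E\prod_{ij\in P}W_{ij}(x_i,x_j)$. For $a<b$, put
$$e_{ab}=2\gamma^{1+a/2}\big(\gamma^{b/2}n^{-1/2}+\varepsilon^{1/2}\big).$$
Then $\sum_{a<b\le s}e_{ab}=O\big(\gamma^sn^{-1/2}+(\gamma^s\varepsilon)^{1/2}\big)=o(1)$. We prove by induction on $|P|$ that $|D(P)-1|\le\sum_{ab\in P}e_{ab}$.

Choose $ab\in P$ with $a<b$, first maximising $b$ and then $a$. Let $P'=P\setminus\{ab\}$. Split the product over $P'$ as $\Pi\,u(x_a)u'(x_b)$, where $u$ and $u'$ collect the factors at $a$ and at $b$. Then $u\le\gamma^b$, $u'\le\gamma^a$, and
$$D(P)-D(P')=c_{ab}\,\mathbb E[\Pi\,\langle u'\,fu\rangle].$$
Cauchy–Schwarz and (O) give
$$\langle u'\,fu\rangle^2\le\gamma^a\langle u'\rangle\big(\gamma^b\langle u\rangle/n+\varepsilon\langle u\rangle^2\big).$$
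Each of $\mathbb E[\Pi\langle u\rangle]$, $\mathbb E[\Pi\langle u'\rangle]$ and $\mathbb E[\Pi\langle u\rangle\langle u'\rangle]$ equals $D(P'')$ for some $P''\subseteq P'$, so is at most $2$. Another application of Cauchy–Schwarz gives $|D(P)-D(P')|\le e_{ab}$, which completes the induction.

As in Section 4, tuples with a repeated entry contribute at most $s^2\gamma^s/n=o(1)$. Now apply (3). $\square$

*Proof of Proposition 4.* By passing to complements, we may assume $p=1/\gamma$.

**Case 1.** This is a variant of the example in [5, §3.3]. Since $\delta>1/2$, Hoeffding's inequality shows that $G(n,p)$ satisfies (A) with $C=1$ with high probability. Take such a graph and turn $m=\lfloor n^\delta\rfloor$ of its vertices into a clique. The result satisfies (A) with $C=2$. For $s=\lceil2(1-\delta)\log_\gamma n\rceil+2$,
$$R(K_s,G)\ge\Big(\frac{m-s}n\,\gamma^{(s-1)/2}\Big)^s\ge\big((1-o(1))\sqrt\gamma\big)^s\to\infty.$$

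**Case 2.** For $\gamma=2$ this is Thomason's example [6], also used in [1]. Let the vertices be the one-dimensional subspaces of $\mathbb F_\gamma^{2m}$. Join two distinct vertices if they are orthogonal under a fixed nondegenerate alternating form. Then $n=(\gamma^{2m}-1)/(\gamma-1)$, all degrees are $n/\gamma+O(1)$, and all codegrees are $n/\gamma^2+O(1)$.

Given $i<m$ linearly independent, pairwise orthogonal vertices, the number of vertices orthogonal to them and outside their span is
$$\frac{\gamma^{2m-i}-\gamma^i}{\gamma-1}\ge n\gamma^{-i}(1-\gamma^{2i-2m}).$$
Hence there are at least $\frac23n^m\gamma^{-\binom m2}$ ordered, linearly independent $m$-cliques. The span of each is a clique on $(1+o(1))n\gamma^{-m}$ vertices. Choosing two further vertices from the span gives
$$R(K_{m+2},G)\ge\big(\tfrac23-o(1)\big)\gamma\ge\tfrac43-o(1).$$
Finally, $m=\frac12\log_\gamma n+O(1)$. $\square$

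**Remark.** The second theorem of [1] additionally assumes that any $j\in\{3,4\}$ distinct vertices have $p^jn+O(n^\delta)$ common neighbours. This forces $\delta\ge1/2$, by the rank argument behind the Welch bound.

Consider the $M=\binom n2$ functions $f(x,\cdot)f(x',\cdot)$ with $x\ne x'$. Their Gram matrix $L$, for the inner product $\langle hh'\rangle$, has rank at most $n$ and diagonal entries in $[\gamma^{-4},1]$. The hypotheses and the identity $f^2=p(1-p)+(1-2p)f$ show that its off-diagonal entries are $O(n^{\delta-1})$. Thus
$$\gamma^{-8}M^2\le(\operatorname{tr}L)^2\le n\operatorname{tr}(L^2)\le nM+O(M^2n^{2\delta-1}),$$
which is impossible for large $n$ if $\delta<1/2$.
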